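\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tD}{\widetilde D}
\newcommand{\cL}{\mathcal L}

\title[Critical power and lifespan on hyperbolic spaces]{The critical power and the lifespan for wave equations with logarithmic nonlinearity on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the shifted wave equation on $\hn$ with a nonlinearity modeled on $\kappa(\ln 1/|u|)^{1-p}|u|$ near $u=0$, under a growth condition at infinity. We show that the critical power is $3$ for every $n\ge2$. At $p=3$ the outcome depends on the coefficient: small solutions are global for $\kappa\le (n-1)^2/16$, while all nontrivial compactly supported data lead to blow up for larger $\kappa$. For $\kappa=1$, the critical power thus gives blow up when $n\le4$ and global existence when $n\ge5$. In all cases of blow up, we find the asymptotics of the lifespan, including the leading constant.
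\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ and $\rho=\frac{n-1}2$, we are concerned with the Cauchy problem
\begin{equation}\label{nlw}
\begin{cases}
\Box u:=\partial_t^2u-(\Delta_{\hn}+\rho^2)u=F(u),\\
u(0,x)=\vep u_0,\quad u_t(0,x)=\vep u_1,
\end{cases}
\end{equation}
where $F(u)/u$ tends to zero only logarithmically as $u\to0$. The model, introduced by Wang-Zhang \cite{WZ}, is
\begin{equation}\label{model}
F_p(u)=\Big(\sinh^{-1}\frac1{|u|}\Big)^{1-p}|u|,\qquad p>1.
\end{equation}

The Euclidean counterpart is the Strauss conjecture for the nonlinearity $|u|^p$. There the critical power was found by John \cite{John} for $n=3$; see Sideris \cite{Sid}, Georgiev-Lindblad-Sogge \cite{GLS} and the references therein for other dimensions. The critical power itself leads to blow up in every dimension, by Schaeffer \cite{Sch}, Yordanov-Zhang \cite{YZ} and Zhou \cite{Zhou}. On $\hn$, small solutions are global even for powers arbitrarily close to $1$, see Fontaine \cite{Fon}, Anker-Pierfelice-Vallarino \cite{APV} and Sire-Sogge-Wang \cite{SSW}.

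A threshold reappears for \eqref{model}. When $n=3$, Wang-Zhang \cite{WZ} proved small data global existence for $p>3$, and blow up for all nontrivial compactly supported data for $1<p<3$. They conjectured that, in every dimension, small solutions are global for $p\in(3,3+\delta(n))$ with some $\delta(n)>0$, and that for $1<p<3$ suitable data admit no global solution for any $\vep>0$. They also asked for the sharp lifespan and for the behavior at the critical power. Zhang \cite{Z} verified the conjecture for $n=2$, with blow up for $u_0=0$ and certain radial $u_1\ge0$. To our knowledge, the dimensions $n\ge4$, the case $p=3$ and the lifespan have not been treated; see Dai-Wang \cite{DW} for a recent account of the subject. This paper addresses these three problems.

For existence, we assume that $F\in C^1(\R)$, $F(0)=0$ and
\begin{equation}\label{A}
|F'(u)|\lesssim\Big(\ln\frac1{|u|}\Big)^{1-p}\quad(0<|u|\le\tfrac12),\qquad
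|F'(u)|\lesssim|u|^{q-1}\quad(|u|\ge\tfrac12).
\end{equation}
Here $q\in(1,\infty)$ is arbitrary if $n\le4$. If $n\ge5$, it is part of the assumption that
\[
q\le q_n:=1+\frac{4n}{n^2-3n-2}.
\]
The power $q_n$ exceeds the energy critical power, and $q_5=7/2$. By a solution we mean a solution of the Duhamel equation in $L_t^\infty(L^2\cap L^m)$ on bounded time intervals, for an exponent $m=m(n,q)$ fixed in Section \ref{pre}. Solutions are unique, and $T_\vep$ denotes their lifespan.

\begin{theorem}[Global existence]\label{thm-ge}
Let $n\ge2$ and let $F$ satisfy \eqref{A}. Suppose that either $p>3$, or $p=3$ and
\begin{equation}\label{small}
|F(u)|\le\frac{\rho^2}4\Big(\ln\frac1{|u|}\Big)^{-2}|u|\quad\text{for all sufficiently small }u\neq0.
\end{equation}
Then there is $\vep_0>0$ such that \eqref{nlw} has a global solution whenever $0<\vep\le\vep_0$ and $\|u_0\|_{H^2}+\|u_1\|_{H^1}\le1$. It satisfies $\|u\|_{L^\infty([0,\infty);L^m)}\lesssim\vep$.
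\end{theorem}

Compared with \cite{WZ,Z}, the data have one more derivative, but no pointwise decay is required. For blow up, we assume that $F$ is continuous, $F(0)=0$, and that for some $\kappa>0$ and $q_0>1$,
\begin{equation}\label{B}
F(u)>0\ \ (u\ne0),\qquad F(u)\gtrsim|u|^{q_0}\ \ (|u|\ge1),\qquad
\liminf_{u\to0}\frac{F(u)}{(\ln\frac1{|u|})^{1-p}|u|}\ge\kappa.
\end{equation}
The relevant range of parameters is
\begin{equation}\label{range}
1<p<3,\qquad\text{or}\qquad p=3\ \text{ and }\ \kappa>\rho^2/4.
\end{equation}
Let $\phi$ be a positive radial solution of $(\Delta_{\hn}+\rho^2)\phi=0$.

\begin{theorem}[Formation of singularity]\label{thm-bu}
Let $n\ge2$ and $\vep>0$, and assume \eqref{B} and \eqref{range}. Let $u_0,u_1\in L^1$ be supported in $\{|x|\le R\}$.
\begin{enumerate}
\item If $\int u_1\phi\,dx>0$, then \eqref{nlw} has no global weak solution.
\item Any global weak solution supported in $\{|x|\le t+R\}$ vanishes in $\{t+|x|>R\}$.
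\item If $F$ also satisfies \eqref{A}, and $(u_0,u_1)\in H^2\times H^1$ is nontrivial, then $T_\vep<\infty$.
\end{enumerate}
\end{theorem}

To describe the lifespan, let $x_\nu$ be the largest positive zero of the modified Bessel function $K_{i\nu}$, $\nu>0$. In the range \eqref{range}, set
\begin{equation}\label{lastar}
\la_*=\begin{cases}\sqrt\kappa,&1<p<3,\\
\rho\,x_\nu\ \text{ with }\nu=\sqrt{\kappa\rho^{-2}-1/4},&p=3.\end{cases}
\end{equation}

\begin{theorem}[Lifespan]\label{thm-ls}
Let $n\ge2$. Assume \eqref{A}, \eqref{B} and \eqref{range}, and that the quotient in \eqref{B} converges to $\kappa$. Then, for all nontrivial compactly supported data $(u_0,u_1)\in H^2\times H^1$,
\[
\lim_{\vep\to0^+}\Big(\ln\frac1\vep\Big)^{-\frac{p+1}2}T_\vep=\frac2{(p+1)\la_*}.
\]
\end{theorem}

The limit does not depend on the data. The function $F_p$ satisfies the bounds \eqref{A} and \eqref{B} with $q=q_0=p$ and $\kappa=1$. Since $\sinh^{-1}s\ge\ln s$, the function $F_3$ satisfies \eqref{small} as soon as $\rho\ge2$. This gives the following.

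\begin{cor}\label{cor}
Let $F=F_p$, where $2\le n\le4$ and $p>1$, or $n=5$ and $1<p\le7/2$. For the remaining $n\ge5$ and $p>1$, let $F$ be any $C^1$ function, positive away from $0$, which equals $F_p$ on $[-1,1]$ and $|u|^q$ for large $|u|$, where $1<q\le q_n$. Then small data global existence holds if and only if
\[
p>3\quad(n=2,3,4),\qquad\qquad p\ge3\quad(n\ge5).
\]
In all other cases, the conclusion of Theorem \ref{thm-ls} holds with $\kappa=1$.
\end{cor}

The proofs in \cite{WZ,Z} use the positivity of the fundamental solution, which fails for $n\ge4$. We obtain existence from the conservation of energy, in the spirit of the potential well method of Sattinger \cite{Sat}. By rearrangement, the logarithm is converted into the potential $\kappa(\rho r)^{1-p}$. The threshold $\rho^2/4$ then reflects the sharp constant $1/4$ in the Poincar\'e-Hardy inequality on $\hn$, see Akutagawa-Kumura \cite{AK} and Berchio-Ganguly-Grillo \cite{BGG}. A related logarithmic threshold is known for nonlinear ordinary differential equations of Euler type, see Sugie-Kita \cite{SK}. For blow up, we start from Kaplan's eigenfunction method \cite{Kap}, but let the eigenfunction contract slowly in time, and cut it off as in Mitidieri-Pohozaev \cite{MP}. Statement (2) of Theorem \ref{thm-bu} is modeled on the three dimensional results of \cite{John,WZ}; our proof does not use Huygens' principle.

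One question is left open. For the unmodified function $F_p$, we prove the blow up half of the conjecture of \cite{WZ} in all dimensions, but the existence half only for $n\le5$. When $n\ge6$ we have $q_n<3$, and we do not know whether the growth $|u|^p$ at infinity, with $p\ge3$, can be allowed.

\subsection*{Organization of this paper}
Section \ref{pre} collects the linear estimates and the notions of solution. Theorems \ref{thm-ge}, \ref{thm-bu} and \ref{thm-ls} are proved in Sections \ref{sec-ge}, \ref{sec-bu} and \ref{sec-ls}, respectively. The appendix treats an eigenvalue problem on the half line.

\subsection*{Notation}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, with $C$ independent of $\vep$, and $A\sim B$ means that also $B\lesssim A$. The norm of $L^s(\hn)$ is $\|\cdot\|_s$, and $s'$ is the conjugate exponent.
\item $x=(r,\omega)$ are geodesic polar coordinates about an origin $O$. We write $|x|=r$ and $B_R=\{r<R\}$. The volume element is $dx=(\sinh r)^{2\rho}drd\omega$.
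\item $D=(-\Delta_{\hn}-\rho^2)^{1/2}$, $\tD=(1-\Delta_{\hn})^{1/2}$, $S(t)=D^{-1}\sin tD$, and $Q(f)=\|Df\|_2^2=\int(|\nabla f|^2-\rho^2f^2)dx$.
\end{itemize}

\section{Preliminary}\label{pre}

\subsection{Linear estimates}
We use three known inequalities. The first is the Poincar\'e-Sobolev inequality (see Mancini-Sandeep \cite{MS}):
\begin{equation}\label{PS}
\|f\|_s\lesssim\|Df\|_2,\qquad 2<s<\infty,\quad\tfrac1s\ge\tfrac12-\tfrac1n.
\end{equation}
The second is the Sobolev embedding (see \cite{APV}):
\begin{equation}\label{Sob}
\|\tD^{-1}f\|_{s_2}\lesssim\|f\|_{s_1},\qquad1<s_1\le s_2<\infty,\quad\tfrac1{s_1}-\tfrac1{s_2}\le\tfrac1n.
\end{equation}
The third is the dispersive estimate of Tataru \cite[Theorem 3]{Tat} (see also \cite[Lemma 4.1]{SSW} and \cite{WZ22}), at the exponent $b_0=\frac{2(n+1)}{n-1}$: for $t>0$,
\begin{equation}\label{Tat}
\|S(t)f\|_{b_0}+\|\tD^{-1}\cos(tD)f\|_{b_0}\lesssim(1+t)(\sinh t)^{-\frac{n-1}{n+1}}\|f\|_{b_0'}.
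\end{equation}

\begin{lem}[Linear estimates]\label{lem-lin}
Let $q$ be as in \eqref{A}. There are exponents $a,b,m$ with $2<a'\le b<m<\infty$ and
\begin{equation}\label{exp}
\frac1b\ge\frac12-\frac1n,\quad\frac1m\ge\frac1b-\frac1n,\quad
\frac{q-1}m\le\frac1d:=\frac1a-\frac1b,\quad\frac qm\le\frac1b+\frac1n,
\end{equation}
and constants $\vartheta\in(0,1)$, $c_0>0$, such that both $P(t)=S(t)$ and $P(t)=\tD^{-1}\cos tD$ satisfy
\begin{equation}\label{lin}
\|P(t)f\|_b\lesssim\|f\|_2,\qquad\|P(t)f\|_b\lesssim t^{-\vartheta}e^{-c_0t}\|f\|_a\qquad(t>0).
\end{equation}
In addition, $\|S(t)f\|_2\lesssim\|f\|_a$ and $\|S(t)f\|_2\le t\|f\|_2$.
\end{lem}

\begin{proof}
If $n\ne4$, take $b=a'=b_0$, so that $\frac1d=\frac2{n+1}$. For $n=2,3$, any large $m$ satisfies \eqref{exp}. For $n\ge5$, take $\frac1m=\frac1b-\frac1n=\frac{n^2-3n-2}{2n(n+1)}$. The third condition in \eqref{exp} is then $q\le q_n$, and it implies the fourth because $\frac1d\le\frac2n$. The estimates follow from \eqref{PS}, its dual, \eqref{Tat} and the spectral theorem.

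If $n=4$, we interpolate \eqref{Tat} with the uniform $L^2\to L^4$ bound given by \eqref{PS}. This yields \eqref{lin} for $\frac1a=\frac12+\frac\theta5$ and $\frac1b=\frac14+\frac\theta{20}$, $0<\theta<1$. It remains to take $m=20/\theta$ with $\theta$ small.
\end{proof}

These exponents are fixed from now on. By \eqref{exp}, we have $q+1\le m$, $qa<m$, $H^1\subset L^b$ and $H^2\subset L^m$. Also $H^2\subset L^{2q}$, since $q_n\le\frac n{n-4}$ for $n\ge5$.

\subsection{Solutions}
Under \eqref{A}, a \emph{solution} on $[0,T]$ is a function $u\in L^\infty([0,T];L^2\cap L^m)$ with
\[
u=\vep u^0+\cL F(u),\qquad u^0=\cos(tD)u_0+S(t)u_1,\qquad\cL g(t)=\int_0^tS(\tau)g(t-\tau)d\tau.
\]
The lifespan $T_\vep$ is the supremum of those $T\ge0$ for which a solution exists. For any continuous $F$, a \emph{weak solution} on $[0,T)$ is a function with $u,F(u)\in L^1_{loc}([0,T)\times\hn)$ and
\begin{equation}\label{weak}
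\int_0^T\!\!\int\big(u\Box\Psi-F(u)\Psi\big)dxdt=\vep\int(u_1\Psi-u_0\Psi_t)|_{t=0}\,dx
\end{equation}
for all $\Psi\in C_c^\infty([0,T)\times\hn)$. A solution has $F(u)\in L_t^\infty(L^2+L^a)\subset L_t^\infty H^{-1}$, and is therefore a weak solution.

\begin{lem}\label{lem-pot}
Let $T<\infty$, $\mathcal X=L^\infty([0,T];L^2\cap L^b)$, $w_0\in\mathcal X$ and $V\in L^\infty([0,T];L^\infty+L^d)$. Then $w=w_0+\cL(Vw)$ has a unique solution in $\mathcal X$, given by the Neumann series. Moreover $\|w\|_{\mathcal X}\le C\|w_0\|_{\mathcal X}$, with $C$ depending only on $T$ and a bound for the norm of $V$.
\end{lem}

\begin{proof}
By H\"older's inequality and Lemma \ref{lem-lin},
\[
\|\cL(Vw)(t)\|_{L^2\cap L^b}\le C\int_0^t(t-s)^{-\vartheta}\|w(s)\|_{L^2\cap L^b}ds.
\]
Hence the $k$-th power of this operator has norm at most $C^k/\Gamma(1+k(1-\vartheta))$.
\end{proof}

If $u,\tilde u\in L_t^\infty L^m$, then $V=(F(u)-F(\tilde u))/(u-\tilde u)$ is admissible, since $(q-1)d\le m$. So solutions are unique. Taking $\tilde u=0$ and using the Neumann series, we also see that data supported in $\{r\le R\}$ produce a solution supported in $\{r\le t+R\}$.

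\subsection{Radial functions}
For a function $Z(t,r)$ we have
\begin{equation}\label{conj}
(\sinh r)^\rho\,\Box\big((\sinh r)^{-\rho}Z\big)=Z_{tt}-Z_{rr}+\frac{\rho(\rho-1)}{\sinh^2r}Z.
\end{equation}
It is classical that $\phi\sim(1+r)e^{-\rho r}$, see \cite{APV}. By \eqref{conj}, the function $y=(\sinh r)^\rho\phi$ solves $y''=\rho(\rho-1)(\sinh r)^{-2}y$. We may thus normalize $\phi$ so that
\begin{equation}\label{y}
y=r+O(1),\qquad y'=1+O(e^{-r}),\qquad y''=O(e^{-r})\qquad(r\to\infty).
\end{equation}
To a radial $f\in H^1$ we associate $z=|\Sp^{n-1}|^{1/2}(\sinh r)^\rho f$, so that $\|f\|_{L^2(B_r)}^2=\int_0^rz^2$.

\begin{lem}\label{lem-rad}
Let $0<\eta<1$. For every sufficiently large $r_0$, there is $c>0$ such that, for all radial $f\in H^1$,
\[
Q(f)\ge c\int_0^{r_0}z^2dr+\frac{1-\eta}{r_0}z(r_0)^2+\int_{r_0}^\infty\big(z'^2-e^{-r}z^2\big)dr.
\]
\end{lem}

\begin{proof}
We may assume $f\in C_c^\infty$. Put $h=z/y$. Then $Q(f)=\int\phi^2|\nabla(f/\phi)|^2dx=\int_0^\infty y^2h'^2dr$, and integration by parts on $(r_0,\infty)$ gives
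\[
Q(f)=\int_0^{r_0}y^2h'^2dr+\frac{y'(r_0)}{y(r_0)}z(r_0)^2+\int_{r_0}^\infty\Big(z'^2+\frac{\rho(\rho-1)}{\sinh^2r}z^2\Big)dr.
\]
For large $r_0$, the last potential is at least $-e^{-r}$, and $r_0y'(r_0)/y(r_0)\ge1-\eta/2$. Finally, $y^2\sim r^{n-1}$ on $[0,r_0]$, so the Poincar\'e inequality for $h-h(r_0)$ on a Euclidean ball gives $\int_0^{r_0}z^2\le C(r_0)\big(\int_0^{r_0}y^2h'^2+z(r_0)^2\big)$.
\end{proof}

Let $f^*$ be the radially decreasing rearrangement of $|f|$. The P\'olya-Szeg\H o inequality on $\hn$ (see \cite{Bae}) states that $\|\nabla f^*\|_2\le\|\nabla f\|_2$, and so $Q(f^*)\le Q(f)$. We define
\[
N(f)=\sup_{r>0}\,(1+r)^{-2}\|f^*\|_{L^2(B_r)}\le\|f\|_2.
\]
This is a norm, because $\|f^*\|_{L^2(B_r)}=\sup_{|E|=|B_r|}\|f\|_{L^2(E)}$. Since $f^*$ is nonincreasing,
\begin{equation}\label{decay}
f^*(r)\le|B_r|^{-1/2}\|f^*\|_{L^2(B_r)}\lesssim e^{-\rho r}\min\big(r^2N(f),\|f\|_2\big),\qquad r\ge1.
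\end{equation}
Recall that $2<b<m$. Using \eqref{decay} outside $B_1$ and H\"older's inequality inside, we get, for every $\eta>0$,
\begin{equation}\label{interp}
\|f\|_b\le\eta\|f\|_m+C_\eta N(f).
\end{equation}

The constant $\la_*$ enters through the next lemma, which is proved in the appendix.

\begin{lem}\label{lem-prof}
Assume \eqref{range}. Let $U(s)=\kappa$ if $p<3$, and $U(s)=\kappa(1+\rho s)^{-2}$ if $p=3$. Then
\begin{equation}\label{var}
-\la_*^2=\inf\Big\{\int_0^\infty(z'^2-Uz^2)ds:\ z\in H_0^1(0,\infty),\ \int_0^\infty z^2ds=1\Big\}.
\end{equation}
In particular, $\la_*=\la_*(\kappa)$ is continuous in $\kappa$. For every $\la\in(0,\la_*)$, there are $0<s_0<1<s_1$, $\eta\in(0,1)$ and $H\in C^\infty([0,\infty))$, positive on $(0,\infty)$, such that
\[
H(s)=H'(0)s\ \ (s\le s_0),\qquad H(s)=e^{-\la s}\ \ (s\ge s_1),
\]
and $W:=\la^2-H''/H$ satisfies $0\le W\le(1-\eta)U$.
\end{lem}

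\section{Global existence}\label{sec-ge}

We first reduce the construction of solutions to a priori estimates, for any $p>1$. Let $F_k(u)=\int_0^u\max(-k,\min(k,F'(s)))ds$. For large $k$, these functions agree with $F$ on $[-1,1]$ and satisfy \eqref{A} uniformly in $k$. Each $F_k$ is $C^1$ and globally Lipschitz. By standard semigroup theory \cite[Chapter 4]{CH}, the problem \eqref{nlw} with nonlinearity $F_k$ has a global solution
\[
u^k\in C_tH^2\cap C_t^1H^1\cap C_t^2L^2.
\]

Suppose that $u^k$ is bounded in $L^\infty([0,T];L^m)$. We have $|F_k-F|(u)\lesssim|u|^q1_{|u|>R_k}$ with $R_k\to\infty$, and $qa<m$. Hence $(F_k-F)(u^k)\to0$ in $L_t^\infty L^a$. By Lemma \ref{lem-pot}, $u^k$ is a Cauchy sequence in $\mathcal X$. Its limit $u$ inherits the $L^m$ bounds, and $F(u^k)\to F(u)$ in $L_t^\infty(L^2+L^a)$. Thus $u$ is a solution on $[0,T]$.

It is therefore enough to bound $\|u^k(t)\|_m$. We drop the index $k$; no constant below depends on it. Let $G(u)=\int_0^uF$, so that $|G(u)|\lesssim u^2+|u|^m$. For $\vep\le1$, conservation of energy gives
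\begin{equation}\label{energy}
\|u_t\|_2^2+Q(u)-2\int G(u)dx\le C\vep^2.
\end{equation}
The theorem rests on the following two lemmas.

\begin{lem}[Coercivity]\label{lem-co}
Assume \eqref{A} and \eqref{small}. There are $c,C,\delta>0$ such that, for all $f\in H^1\cap L^m$ with $N(f)\le\delta$,
\[
Q(f)-2\int G(f)dx\ge cN(f)^2-C\|f\|_m^m.
\]
\end{lem}

\begin{lem}[Nonlinear estimates]\label{lem-nl}
Assume \eqref{A} with any $p>1$, and set $Y(t)=\sup_{[0,t]}(\|u\|_m+\|u_t\|_b)$. If $\vep\le1$ and $Y(t)\le1$, then
\[
Y(t)\lesssim\vep+Y(t)^q+\sup_{[0,t]}N(u)+\Big(1+\int_0^t(1+\tau)^{1-p}d\tau\Big)\sup_{[0,t]}\|u_t\|_2,
\]
with a constant independent of $t$.
\end{lem}

To deduce Theorem \ref{thm-ge}, note that \eqref{A} implies \eqref{small} when $p>3$. The function $X(t)=Y(t)+\sup_{[0,t]}(N(u)+\|u_t\|_2)$ is continuous, and $X(0)\lesssim\vep$. As long as $X(t)\le\min(\delta,1)$, \eqref{energy} and Lemma \ref{lem-co} give $N(u)+\|u_t\|_2\lesssim\vep+Y^{m/2}$. Since $p\ge3$, Lemma \ref{lem-nl} then gives
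\[
X(t)\lesssim\vep+X(t)^q+X(t)^{m/2}.
\]
Both powers exceed $1$. By continuity, $X(t)\lesssim\vep$ for all $t$ if $\vep$ is small, which proves the theorem.

\subsection{Proof of Lemma \ref{lem-co}}
Let $\bar G(s)=2\max_{|u|\le s}|G(u)|$. Then
\[
Q(f)-2\int G(f)dx\ge Q(f^*)-\int\bar G(f^*)dx,
\]
and $\bar G(s)\le\frac{\rho^2}4s^2(\ln1/s)^{-2}$ for small $s$, by \eqref{small}. If $\delta$ is small, \eqref{decay} gives $f^*(r)\le r^2e^{-\rho r}$ for $r\ge1$. Consequently, if $r_0$ is large,
\[
\bar G(f^*)\le\frac{\rho^2(f^*)^2}{4(\rho r-2\ln r)^2}\le\Big(\frac1{4r^2}+r^{-5/2}-e^{-r}\Big)(f^*)^2,\qquad r\ge r_0.
\]
We apply Lemma \ref{lem-rad} to $f^*$ with $\eta=1/4$. With the constant $c$ of that lemma, we use $\bar G(s)\le\frac c2s^2+Cs^m$ on $B_{r_0}$. This gives
\[
Q(f^*)-\int\bar G(f^*)dx\ge\frac c2\int_0^{r_0}z^2dr+\mathcal H-C\|f\|_m^m,
\]
where
\[
\mathcal H=\frac{3z(r_0)^2}{4r_0}+\int_{r_0}^\infty\Big(z'^2-\frac{z^2}{4r^2}-r^{-5/2}z^2\Big)dr.
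\]
Write $z=\sqrt r\,g$ and $J=g(r_0)^2+\int_{r_0}^\infty rg'^2dr$. Then $z'^2-\frac{z^2}{4r^2}=rg'^2+gg'$. By the Cauchy-Schwarz inequality, $g(r)^2\le(1+\ln\frac r{r_0})J$ for $r\ge r_0$. Hence, for large $r_0$,
\[
\mathcal H=\frac{g(r_0)^2}4+\int_{r_0}^\infty\big(rg'^2-r^{-3/2}g^2\big)dr\ge\Big(\frac14-6r_0^{-1/2}\Big)J\ge\frac J8.
\]
The same bound on $g$ gives $\int_{r_0}^rz^2\le r^4J$. Thus $N(f)^2\le\int_0^{r_0}z^2+J$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem-nl}}
The function $v=u_t$ solves $\Box v=g:=F'(u)u_t\in C_tL^2$. Its data $(\vep u_1,F(\vep u_0)-\vep D^2u_0)$ are $O(\vep)$ in $H^1\times L^2$. Duhamel's formula and \eqref{PS} give
\begin{equation}\label{duh}
\|u_t(t)\|_b+\|\tD^{-1}u_{tt}(t)\|_b\lesssim\vep+\sum_P\int_0^t\|P(\tau)g(t-\tau)\|_bd\tau,
\end{equation}
where $P$ runs over the two operators in \eqref{lin}.

We split $g(t-\tau)$ according to the size of $u(t-\tau)$, at a level which depends on the delay $\tau$. With $\gamma=c_0/(2m)$, let
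\[
E_1=\{|u|\le\tfrac12e^{-\gamma\tau}\},\qquad E_2=\{\tfrac12e^{-\gamma\tau}<|u|\le\tfrac12\},\qquad E_3=\{|u|>\tfrac12\}.
\]
Since $\|u\|_m\le1$, we have $|E_2|\lesssim e^{c_0\tau/2}$. By \eqref{A}, \eqref{exp} and H\"older's inequality,
\begin{align*}
\|g1_{E_1}\|_2&\lesssim(1+\tau)^{1-p}\|u_t\|_2,\\
\|g1_{E_2}\|_a&\lesssim|E_2|^{\frac1a-\frac12}\|u_t\|_2\lesssim e^{c_0\tau/2}\|u_t\|_2,\\
\|g1_{E_3}\|_a&\lesssim\|u\|_m^{m/d}\|u_t\|_b\le Y(t)^q.
\end{align*}
We use the first estimate of \eqref{lin} on $E_1$, and the second on $E_2$ and $E_3$. The right side of \eqref{duh} is then bounded by the right side of the lemma.

It remains to estimate $\|u\|_m$. The equation reads $\tD^2u=(1+\rho^2)u+F(u)-u_{tt}$. With $\frac1s=\frac1b+\frac1n$, \eqref{Sob} and \eqref{exp} give
\[
\|u\|_m\lesssim\|\tD u\|_b\lesssim\|u\|_b+\big\||u|^q1_{|u|>1/2}\big\|_s+\|\tD^{-1}u_{tt}\|_b.
\]
As $qs\le m$, the middle term is $\lesssim\|u\|_m^{m/s}\le Y(t)^q$. The first term is handled by \eqref{interp} with small $\eta$. Taking the supremum over $[0,t]$ completes the proof. \qed

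\section{Formation of singularity}\label{sec-bu}

In this section we assume \eqref{B} and \eqref{range}. For every $\kappa'<\kappa$ and all sufficiently small $\mu>0$, \eqref{B} gives $F(u)\ge\kappa'(\ln1/\mu)^{1-p}|u|$ whenever $|u|\ge\mu$. Since $F\ge0$, it follows that
\begin{equation}\label{minor}
F(u)\ge\kappa'\Big(\ln\frac1\mu\Big)^{1-p}(|u|-\mu)\qquad\text{for all }u\in\R.
\end{equation}
The main ingredient is the following test function. Its construction is postponed to Subsection \ref{sub-test}.

\begin{lem}[Test function]\label{lem-test}
Let $0<\alpha<\frac{p+1}2\la_*$. There are $c_1,C_1>0$ such that, for every large $T$, there exists $0\le\Psi\in C_c^\infty([0,T)\times\hn)$ with
\begin{equation}\label{test1}
\int_0^T\!\!\int\sup_{u\in\R}\big(u\Box\Psi-F(u)\Psi\big)dxdt\le C_1.
\end{equation}
Moreover, with $t_*=c_1T^{2/3}$, we have $\Psi=j(t)\phi(x)$ for $t\le t_*$ and $r\le2t_*$, where
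\begin{equation}\label{test2}
0<-j'/j\le C_1/t_*,\qquad\ln j\ge(\alpha T)^{\frac2{p+1}}.
\end{equation}
\end{lem}

The integrand in \eqref{test1} is nonnegative, as one sees by taking $u=0$. If a global weak solution exists, then \eqref{weak} and the lemma give
\[
\vep\int u_1\phi\,dx\le\frac{C_1}{j(0)}+\frac{C_1\vep}{t_*}\Big|\int u_0\phi\,dx\Big|\longrightarrow0\qquad(T\to\infty).
\]
This proves Theorem \ref{thm-bu} (1). To treat arbitrary data, we estimate the space-time integral of $F(u)\phi$ from both sides.

\subsection{Upper bound for the source}
Let $u$ be a weak solution on $[0,T)$, supported in $\{r\le t+R\}$. For a smooth function $v$, define the continuous function
\[
M_v(t)=\vep\int(u_1v-u_0v_t)|_{t=0}\,dx+\int_0^t\!\!\int\big(F(u)v-u\Box v\big)dxdt'.
\]
For regular $u$, it equals $\int(u_tv-uv_t)dx$. In general, taking $v\int_t^T\psi$ as the test function in \eqref{weak}, we get
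\begin{equation}\label{pair}
\int\psi M_v\,dt=-\iint u(\psi'v+2\psi v_t)dxdt,\qquad\psi\in C_c^\infty(0,T).
\end{equation}
Likewise, testing with products of $\phi$ and functions of $t$, we see that $\int u\phi\,dx$ agrees for almost every $t$ with
\[
I(t)=\vep\int u_0\phi\,dx+\int_0^tM_\phi\,dt'.
\]
As $M_\phi$ is nondecreasing, $I(t)\ge-C\vep(1+t)$.

Let $T$ be so large that Lemma \ref{lem-test} applies and $t_*>R$. By \eqref{pair}, $M_\Psi=jM_\phi-j'I$ on $[0,t_*]$. By \eqref{weak} and \eqref{test1},
\[
M_\Psi(t_*)=\int_{t_*}^T\!\int\big(u\Box\Psi-F(u)\Psi\big)dxdt\le C_1.
\]
Together with \eqref{test2}, this gives $M_\phi(t_*)\le C_1/j(t_*)+C\vep$. Therefore
\begin{equation}\label{upper}
\int_0^{t_*}\!\!\int F(u)\phi\,dxdt\le C\vep+C\exp\big(-(\alpha T)^{\frac2{p+1}}\big),
\end{equation}
where $C$ is independent of $\vep$ and $T$.

\subsection{Lower bound for the source}
For $\xi\in\Sp^{n-1}$, let
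\[
h(x,\xi)=-\ln(\cosh r-\omega\cdot\xi\,\sinh r)\in[-r,r].
\]
This is $\ln x_n$ in a half space model in which $\xi$ is the point at infinity. Thus $h$ is smooth, $|\nabla h|=1$ and $\Delta_{\hn}h=-2\rho$. It follows that, for $\chi\in C_c^\infty(\R)$,
\[
v_\chi(t,x)=\int_{\Sp^{n-1}}e^{\rho h(x,\xi)}\chi\big(h(x,\xi)-t\big)d\xi
\]
solves $\Box v_\chi=0$. Here $d\xi$ is the normalized measure.

\begin{lem}[Outgoing waves]\label{lem-out}
Let $v=v_\chi$. For $t\ge0$ we have
\begin{equation}\label{out}
|v|+|v_t|\le C_\chi e^{-\rho r}1_{r\ge t-C_\chi}.
\end{equation}
There are $k_0,c>0$, depending only on $n,\chi,R,F$, with the following property. If $0<\mu\le1$, $k_0\le k<T-1$ and $|M_v|\ge\mu$ on $[k,k+1]$, then
\begin{equation}\label{lower}
\int_k^{k+1}\!\!\int F(u)\phi\,dxdt\ge c\mu k\Big(k+\ln\frac1\mu\Big)^{1-p}.
\end{equation}
\end{lem}

\begin{proof}
On the support of the integrand, $|h-t|\le C$, and so $r\ge t-C$. For $r\le1$, \eqref{out} is clear from $|h|\le r$. For $r\ge1$, the identity $e^{-h}=e^{-r}+(1-\omega\cdot\xi)\sinh r$ shows that $|\omega-\xi|^2\lesssim e^{-t-r}$ on the support. This is a set of measure $O(e^{-\rho(t+r)})$, on which $e^{\rho h}\lesssim e^{\rho t}$. Since $\partial_tv_\chi=-v_{\chi'}$, \eqref{out} follows.

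The continuous function $M_v$ has constant sign on $[k,k+1]$. By \eqref{out} and \eqref{pair}, with $\psi\ge0$ a translate of a fixed bump function,
\[
\mu\lesssim\iint_E|u|e^{-\rho r}dxdt,\qquad E=\{k\le t\le k+1,\ t-C_\chi\le r\le t+R\}.
\]
As $\iint_Ee^{-\rho r}dxdt\lesssim e^{\rho k}$, we get for large $k$
\[
\mu\lesssim\iint_E\big(|u|-\mu e^{-2\rho k}\big)e^{-\rho r}dxdt.
\]
Now apply \eqref{minor} with $\mu e^{-2\rho k}$ in place of $\mu$, and use $\phi\gtrsim ke^{-\rho r}$ on $E$.
\end{proof}

\subsection{Blow-up of the solution}
We prove (2) and (3) of Theorem \ref{thm-bu}. Let $u$ be as in (2). Letting $T\to\infty$ in \eqref{upper}, we find
\begin{equation}\label{finite}
\int_0^\infty\!\!\int F(u)\phi\,dxdt<\infty.
\end{equation}
Take $0\le\chi\in C_c^\infty(-\infty,-R)$ and $v=v_\chi\ge0$. Since $h\ge-r$, both $v$ and $v_t$ vanish at $t=0$ on the support of the data. Hence $M_v(t)=\int_0^t\int F(u)v$, which is nondecreasing. If it were positive at some time, \eqref{lower} would hold with a fixed $\mu$ for all large $k$. This contradicts \eqref{finite}, because $\sum k^{2-p}=\infty$ for $p\le3$. So $F(u)v_\chi=0$ almost everywhere.

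At any point with $t+r>R$, the minimum of $h-t$ over $\xi$ is $-r-t<-R$. Thus one of these functions $v_\chi$ is positive near that point. As $F$ vanishes only at $0$, we obtain (2).

For (3), suppose that $u$ is a global solution. By (2), it vanishes for $t>R$. The free wave $\vep u^0(t)+\int_0^RS(t-s)F(u(s))ds$ coincides with $u$ for $t>R$, so it vanishes identically. Therefore
\[
u(t)=\int_t^RS(s-t)F(u(s))ds,\qquad0\le t\le R.
\]
Lemma \ref{lem-pot}, with time reversed and $V=F(u)/u$, gives $u=0$. Then $u^0=0$, and the data are trivial. This proves (3).

\subsection{Proof of Lemma \ref{lem-test}}\label{sub-test}
Fix $\la<\la_*$ with $\alpha<\frac{p+1}2\la$, and take $H,W,s_0,s_1,\eta$ from Lemma \ref{lem-prof}.

\subsubsection{The slowly varying scale}
Let $\beta\in C_c^\infty(-2,2)$, with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$. For a large constant $T_0$ and $t<T+T_0$, set
\begin{gather*}
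\La(t)=\Big(\frac{p+1}2\la(T+T_0-t)\Big)^{\frac2{p+1}},\\
\ell(t)=\La(t)^{\frac{p-1}2}+T^{2/3}\beta(T^{-3/4}t),\qquad\sigma(t)=\la\int_t^T\frac{dt'}{\ell(t')}.
\end{gather*}
Since $\La'=-\la\La^{(1-p)/2}$, we have $\sigma\le\La$ on $[0,T]$, and $\sigma(t)=\La(t)-\La(T)$ for $t\ge2T^{3/4}$.

The first term of $\ell$ is a multiple of $(T+T_0-t)^{\frac{p-1}{p+1}}$, and $\frac{p-1}{p+1}\le\frac12$. The first two derivatives of the second term are $O(T^{-1/12})$ and $O(T^{-5/6})$. Hence, given $\delta>0$, we can fix $T_0$ so that, for all large $T$,
\begin{equation}\label{slow}
|\ell'|+|\ell\ell''|+\ell^{-1}+\La^{-1}\le\delta\qquad\text{on }[0,T].
\end{equation}
Below, $\delta$ is taken small depending only on $n$, $F$ and the objects already fixed.

Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $[0,s_0/2]$ and $\zeta=1$ on $[s_0,\infty)$. Put $s=r/\ell(t)$ and $\tau=t+\zeta(s)r$. Near the compact set $\Omega=\{0\le t\le T,\ \tau\le T\}$, define
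\[
\Psi_0=(\sinh r)^{-\rho}Z,\qquad Z=H(s)\Big(\frac{y(r)}r\Big)^{1-\zeta(s)}\exp\big(\sigma(\tau)+\la s\zeta(s)\big).
\]
The definition is arranged so that
\begin{equation}\label{forms}
\Psi_0=j(t)\phi\quad(s\le s_0/2),\qquad Z=e^{\sigma(t+r)}\quad(s\ge s_1),
\end{equation}
where $j=H'(0)e^\sigma/\ell$. In particular, $\Psi_0$ is smooth and positive. Also $Z\lesssim e^{\sigma(t)}\le e^{\La(t)}$ on $\Omega$, by \eqref{y}.

\subsubsection{The differential inequality}
We claim that, on $\Omega$,
\begin{equation}\label{diff}
|\Box\Psi_0|\le V\Psi_0,\qquad V:=(1-\eta/2)\kappa\,\big(\La(t)+\rho r\big)^{1-p}.
\end{equation}
We first show that
\begin{equation}\label{adia}
\ell^2\,\Box\Psi_0/\Psi_0=W(s)+O(\delta)\qquad(s\le s_1).
\end{equation}
For $s\le s_0/2$ we have $W=\la^2$ and $\Box\Psi_0/\Psi_0=j''/j$. So \eqref{adia} follows from $j'/j=-(\la+\ell')/\ell$ and \eqref{slow}.

At a point of $\Omega$ with time coordinate $t_0$ and $s_0/2\le s\le s_1$, we rescale by $t=t_0+\ell(t_0)\hat t$, $r=\ell(t_0)\hat r$. In the range $0\le\hat t\le s_1$, $t\le T$, $s_0/2\le\hat r\le s_1$, the functions
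\[
\frac{\ell(t)}{\ell(t_0)}-1,\qquad\sigma(t)-\sigma(t_0)+\la\hat t,\qquad\frac{y(r)}r-1
\]
are $O(\delta)$, together with their first two derivatives in $\hat t,\hat r$. This follows from \eqref{slow} and \eqref{y}, and the range of times includes the value of $\tau$ at our point. If these three functions were zero, $e^{-\sigma(t_0)}Z$ would equal $H(\hat r)e^{-\la\hat t}$. By the chain rule, the difference of these two expressions is $O(\delta)$ at our point, with two derivatives. Since $H$ is bounded below on $[s_0/2,s_1]$, and $\ell^2/\sinh^2r=O(\delta)$ there, \eqref{conj} gives \eqref{adia}.

Next, $\La\le\ell^{2/(p-1)}$ implies
\[
\kappa\,\ell^2(\La+\rho r)^{1-p}\ge\kappa\Big(1+\rho s\,\ell^{-\frac{3-p}{p-1}}\Big)^{1-p}.
\]
The right side equals $U(s)$ if $p=3$. If $p<3$, it tends to $U(s)$ uniformly on $[0,s_1]$ as $\delta\to0$. Since $0\le W\le(1-\eta)U$ and $U\ge U(s_1)>0$ on $[0,s_1]$, \eqref{adia} proves \eqref{diff} for $s\le s_1$.

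For $s\ge s_1$, \eqref{conj} and \eqref{forms} give $\Box\Psi_0/\Psi_0=\rho(\rho-1)/\sinh^2r$. Here $r\ge\ell\ge1/\delta$ and $\La\le r^{2/(p-1)}$, so that $V\gtrsim r^{-2}$. Thus \eqref{diff} holds in this region too.

\subsubsection{The cutoff}
Let $\theta$ be smooth, with $0\le\theta\le1$, $\theta=0$ on $(-\infty,\frac12]$ and $\theta=1$ on $[1,\infty)$. For a fixed integer $k\ge2q_0'$, let
\[
\Psi=\theta(T-\tau)^k\,\Psi_0\ \text{ on }\Omega,\qquad\Psi=0\ \text{ elsewhere}.
\]
Then $\Psi\in C_c^\infty([0,T)\times\hn)$. Let $E=\Omega\cap\{\tau\ge T-1,\ s\le s_1\}$.

On $\Omega\setminus E$ we still have $|\Box\Psi|\le V\Psi$, because there the cutoff is either equal to $1$, or a function of $t+r$ in the region $s>s_1$. Choose $\eta'>0$ with $\kappa':=(1+\eta')^{p-1}(1-\eta/2)\kappa<\kappa$. We apply \eqref{minor} with $\mu=e^{-(1+\eta')(\La+\rho r)}$, which is small by \eqref{slow}. It gives $V|u|-F(u)\le V\mu$, and so
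\[
\big(u\Box\Psi-F(u)\Psi\big)(\sinh r)^{2\rho}\le V\mu Z(\sinh r)^\rho\lesssim e^{-\eta'(\La(t)+\rho r)}.
\]
The integral of the right side in $(t,r)$ is bounded independently of $T$.

On $E$ we have $T-t\le1+s_1\ell(t)$. For large $T$ this excludes $t\le2T^{3/4}$, and then it bounds $T-t$ and $r$. Thus, in the variables $(T-t,x)$, the compact set $E$ and the function $\Psi$ near it do not depend on $T$. On $E$ we have $|\Box\Psi|\le C\theta^{k-2}$ and $\Psi\sim\theta^k$. Since $F(u)\ge c|u|^{q_0}-C$, Young's inequality gives
\[
u\Box\Psi-F(u)\Psi\le C\theta^{k-2q_0'}+C\le C.
\]
This proves \eqref{test1}.

Finally, let $c_1=s_0/4$. For $t\le t_*$ and large $T$, we have $T^{2/3}\le\ell\le2T^{2/3}$. So $r\le2t_*$ implies $s\le s_0/2$, and $\Psi=j\phi$ there. Moreover,
\[
\sigma(t)\ge\La(2T^{3/4})-\La(T)=(1-o(1))\Big(\frac{p+1}2\la T\Big)^{\frac2{p+1}}\qquad(T\to\infty).
\]
Together with $-j'/j=(\la+\ell')/\ell$, this gives \eqref{test2}. \qed

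\section{Lifespan}\label{sec-ls}

We now prove Theorem \ref{thm-ls}. Throughout, $L=\ln(1/\vep)$ and $\vep$ is small.

\subsection{Lower bound}
As in Section \ref{sec-ge}, we work with the truncated problems, with constants independent of the truncation. The following estimate takes the place of Lemma \ref{lem-co}.

\begin{lem}\label{lem-neg}
Let $\la>\la_*$. For all sufficiently large $\La$, and all $f\in H^1$ with $\|f\|_2\le e^{-\La}$ and $\|f\|_m\le\La^3e^{-\La}$,
\[
2\int G(f)dx-Q(f)\le\la^2\La^{1-p}e^{-2\La}.
\]
\end{lem}

\begin{proof}
Fix a small $\eta>0$, and put $\mu=e^{-(1-\eta/2)\La}$ and $\La_1=(1-\eta)\La$. Since $m>2$,
\[
\int_{|f|>\mu}|G(f)|dx\lesssim\mu^{2-m}\|f\|_m^m=o(\La^{1-p}e^{-2\La})\qquad(\La\to\infty).
\]
Wherever $f^*\le\mu$, we have $f^*(r)\le e^{-\La_1-\rho r}$ for large $\La$. This is clear for $r\le1$, and follows from \eqref{decay} for $r\ge1$. Also $2|G(u)|\le(\kappa+\eta)(\ln1/|u|)^{1-p}u^2$ for small $u$. Hence
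\[
2\int_{|f|\le\mu}G(f)dx\le\int_0^\infty Vz^2dr,\qquad V=(\kappa+\eta)(\La_1+\rho r)^{1-p},
\]
where $z$ is associated with $f^*$. If $p<3$, the lemma follows from $V\le(\kappa+\eta)\La_1^{1-p}$ and $Q\ge0$, for small $\eta$.

Let $p=3$. Define $\tilde z=z$ on $[r_0,\infty)$ and $\tilde z(r)=z(r_0)r/r_0$ on $[0,r_0]$. Put
\[
J=\int_0^\infty\tilde z'^2dr=\frac{z(r_0)^2}{r_0}+\int_{r_0}^\infty z'^2dr,
\]
so that $\tilde z(r)^2\le rJ$. For a large fixed $r_0$, Lemma \ref{lem-rad} gives
\[
Q(f)\ge Q(f^*)\ge c\int_0^{r_0}z^2dr+(1-2\eta)J.
\]
We apply \eqref{var} with the coefficient $\kappa'=\frac{\kappa+\eta}{1-3\eta}$, after the change of variable $r=\La_1s$. Since $\int\tilde z^2\le\|f\|_2^2+r_0^2J$, we get
\[
\int_0^\infty V\tilde z^2dr\le(1-3\eta)J+\la_*(\kappa')^2\La_1^{-2}\big(\|f\|_2^2+r_0^2J\big).
\]
For large $\La$ we have $V\le c$ and $\la_*(\kappa')^2\La_1^{-2}r_0^2\le\eta$. Therefore
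\[
\int_0^\infty Vz^2dr-Q(f)\le\la_*(\kappa')^2\La_1^{-2}e^{-2\La}.
\]
As $\la_*(\kappa')\to\la_*$ when $\eta\to0$, the lemma follows.
\end{proof}

Fix $\la>\la_*$ and $0<\eta\le1/4$. Let $\La(t)$ now denote the solution of
\[
\La'=-\la\La^{\frac{1-p}2},\qquad\La(0)=(1-\eta)L.
\]
It reaches the value $\eta L$ at the time
\[
T_1=\frac2{(p+1)\la}\Big((1-\eta)^{\frac{p+1}2}-\eta^{\frac{p+1}2}\Big)L^{\frac{p+1}2}\lesssim L^2.
\]
We claim that, on $[0,T_1]$,
\begin{equation}\label{boot}
\|u(t)\|_2\le e^{-\La(t)},\qquad Y(t)\le\La(t)^3e^{-\La(t)}.
\end{equation}
Both inequalities are strict at $t=0$, since $e^{-\La(0)}=\vep^{1-\eta}$. Suppose that they hold on $[0,t]$. We use \eqref{energy}, and Lemma \ref{lem-neg} with a constant between $\la_*$ and $\la$. As $\vep^2=o(\La^{1-p}e^{-2\La})$ uniformly on $[0,T_1]$, we obtain on $[0,t]$
\[
\|u_t\|_2\le\la\La^{\frac{1-p}2}e^{-\La}=(e^{-\La})'.
\]
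Integration gives $\|u(t)\|_2\le C\vep+e^{-\La(t)}-\vep^{1-\eta}<e^{-\La(t)}$. In Lemma \ref{lem-nl}, the term $Y^q$ can be absorbed, and $N(u)\le\|u\|_2$. So $Y(t)\le CL^2e^{-\La(t)}<\La(t)^3e^{-\La(t)}$. By continuity, \eqref{boot} holds on $[0,T_1]$.

Hence $T_\vep\ge T_1$ for small $\vep$. Letting $\eta\to0$ and $\la\to\la_*$, we conclude that
\[
\liminf_{\vep\to0}L^{-\frac{p+1}2}T_\vep\ge\frac2{(p+1)\la_*}.
\]

We record one consequence for the solution $u$ of the original problem. On a fixed interval $[0,t_0]$, \eqref{boot} gives $\|u\|_m\le\vep^{2/3}$ for small $\vep$. Lemma \ref{lem-pot} and the compact support then give $\|u\|_1\lesssim\|u\|_2\lesssim\vep$. For every $\delta>0$ we have $F(u)\le\delta|u|+C_\delta|u|^m$. As $m>2$, it follows that
\begin{equation}\label{short}
\int_0^{t_0}\!\!\int F(u)\,dxdt=o(\vep)\qquad(\vep\to0).
\end{equation}

\subsection{Upper bound}
Choose as the origin a Lebesgue point of $(u_0,u_1)$ at which this pair is nonzero. Then the spherical means of the data about $O$ do not both vanish identically. We claim that, for some real $\chi\in C_c^\infty(\R)$ and $v=v_\chi$,
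\[
c_*:=\int(u_1v-u_0v_t)|_{t=0}\,dx\neq0.
\]
Otherwise, taking real and imaginary parts of $\chi(s)=e^{i\gamma s}$, cut off away from $[-R,R]$, we would get
\[
\int(u_1+i\gamma u_0)\varphi_\gamma\,dx=0\quad(\gamma\in\R),\qquad\varphi_\gamma(x)=\int_{\Sp^{n-1}}e^{(\rho+i\gamma)h(x,\xi)}d\xi.
\]
The spherical functions $\varphi_\gamma$ are even in $\gamma$, and the spherical transform is injective on radial functions in $L^2$, see \cite{Hel}. So both spherical means would vanish, which proves the claim.

Fix $0<\alpha<\frac{p+1}2\la_*$, and let $T=\alpha^{-1}L^{(p+1)/2}$. Suppose that $T_\vep>T$ along a sequence $\vep\to0$. The exponential in \eqref{upper} equals $\vep$, so that
\begin{equation}\label{upper2}
\int_0^{t_*}\!\!\int F(u)\phi\,dxdt\le C\vep,\qquad t_*\sim L^{\frac{p+1}3}.
\end{equation}
By \eqref{out}, $|v|\lesssim\phi/(1+t)$. For any fixed $t_0$ and all $t\le t_*$, \eqref{short} and \eqref{upper2} therefore give
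\[
|M_v(t)-c_*\vep|\le\int_0^{t_*}\!\!\int F(u)|v|\,dxdt\le o(\vep)+\frac{C\vep}{t_0},
\]
with $C$ independent of $t_0$. Taking $t_0$ large and then $\vep$ small, we obtain $|M_v|\ge|c_*|\vep/2$ on $[0,t_*]$. We sum \eqref{lower} over integers $k$ and compare with \eqref{upper2}. This yields
\[
\sum_{k_0\le k\le t_*-1}k(k+L)^{1-p}\le C.
\]
However, the left side is $\gtrsim L^{(5-p)/3}$ for $1<p\le2$, $\gtrsim L^{3-p}$ for $2<p<3$, and $\gtrsim\ln L$ for $p=3$. This is a contradiction as $\vep\to0$. Hence $T_\vep\le\alpha^{-1}L^{(p+1)/2}$ for all small $\vep$. Letting $\alpha\to\frac{p+1}2\la_*$ completes the proof of Theorem \ref{thm-ls}.

\section{Appendix}

Here we prove Lemma \ref{lem-prof}. The infimum in \eqref{var} is the bottom of the spectrum of $-\partial_s^2-U$ on $(0,\infty)$, with the Dirichlet condition. For $p<3$, it is $-\kappa$. For $p=3$, the essential spectrum is $[0,\infty)$, and $U=(\nu^2+\frac14)(s+\rho^{-1})^{-2}$. For $\la>0$, the square integrable solutions of $-z''-Uz=-\la^2z$ are the multiples of
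\[
(s+\rho^{-1})^{1/2}K_{i\nu}\big(\la(s+\rho^{-1})\big).
\]
So $-\la^2$ is an eigenvalue exactly when $K_{i\nu}(\la/\rho)=0$. The real function $K_{i\nu}$ oscillates near $0$ and is positive near infinity \cite[\S10.45]{NIST}. It thus has a largest positive zero $x_\nu$, and \eqref{var} follows. The infimum is Lipschitz in $\kappa$, which gives the continuity of $\la_*$.

Let $0<\la<\la_*$. By \eqref{var}, there are $\eta\in(0,1)$ and $z\in C_c^\infty(0,\infty)$ with
\[
\int z^2ds=1,\qquad\int\big(z'^2-(1-\eta)Uz^2\big)ds<-\la^2.
\]
In particular, $(1-\eta)U(0)>\la^2$. Choose $s_0<1$ so small that $z=0$ and $(1-\eta)U>\la^2$ on $[0,2s_0]$. Take smooth functions $0\le\chi_0,\chi_1\le1$, where $\chi_0=1$ on $[0,s_0]$, $\chi_0=0$ on $[2s_0,\infty)$, and $\chi_1$ has compact support and equals $1$ on the support of $z$. For $0\le\theta\le1$, the potential
\[
W_\theta=\la^2\chi_0+\theta(1-\eta)(1-\chi_0)\chi_1U
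\]
satisfies $0\le W_\theta\le(1-\eta)U$, and vanishes beyond some $s_1>1$.

The bottom of the Dirichlet spectrum of $-\partial_s^2-W_\theta$ is continuous in $\theta$. It is at least $-\la^2$ for $\theta=0$, and less than $-\la^2$ for $\theta=1$. For some $\theta$ it therefore equals $-\la^2$. This value lies below the essential spectrum, so it is an eigenvalue with a positive eigenfunction $H$, and $W=W_\theta$. We have $H''=0$ on $[0,s_0]$ and $H''=\la^2H$ on $[s_1,\infty)$. After multiplication by a positive constant, $H$ has the required form. \qed

\end{document}
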